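\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=1in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\egaldistr}{\overset{\mathcal{L}}{=}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Coag}{\mathrm{Coag}}
\renewcommand{\labelenumi}{\textup{(}\textit{\roman{enumi}}\textup{)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Consecutive Coalescents through Bochner's Subordination}
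\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample the present generation of a continuous-state branching population along a Poisson process, and group the sampled individuals according to their ancestor $t$ units of time ago. Foucart, Ma and Mallein proved that the resulting partitions form a Markovian coalescent in which only consecutive blocks merge, and they computed its marginal laws and its rates. We give a short proof of this theorem, valid for every branching mechanism. The partition is read off the range of a subordinated Poisson process. Such a process is a random walk run by another Poisson process, and repeating this observation yields all the finite-dimensional laws. The rates are then Taylor coefficients of the branching mechanism. The same argument describes the genealogy of the whole population under Grey's condition.
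\end{abstract}
\textbf{Keywords:} Continuous-state branching processes, consecutive coalescents, flow of subordinators, subordination, Poisson sampling.

\section*{Introduction}

Bertoin and Le Gall \cite{BLG00} encoded the genealogy of a continuous-state branching process (CSBP) by a flow of subordinators. Foucart, Ma and Mallein \cite{FMM19} read this flow backward in time. Their main theorem on coalescences \cite[Theorem 4.10]{FMM19} states that the ancestral partitions of a Poisson sample form a Feller process, called a \emph{consecutive coalescent}, with explicit marginals and rates. The purpose of this note is to simplify its proof. Statement numbers and comparisons refer to the December 2018 arXiv version of \cite{FMM19}.

The original argument follows the positions of the ancestors under the inverse flow. It rests on a lemma describing the image of a Poisson process under an inverse subordinator as a marked Poisson process. That lemma is proved by building the sample and the subordinator from one larger Poisson point process, through the L\'evy--It\^o decomposition, and by computing Laplace functionals. An approximation extends it to killed subordinators \cite[Appendix A.2]{FMM19}. Five further lemmas give the Markov property, the Feller property and the rates \cite[Lemmas 4.13--4.17]{FMM19}.

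Poisson sampling of subordinators goes back at least to Pitman \cite{Pit97}, who showed that it produces discrete renewal processes; the law of the partition at one fixed time belongs to that work. Bertoin and Pitman \cite{BP00} obtained coalescents from the ranges of composed stable subordinators. More recently, Johnston and Lambert \cite{JL23} computed the ancestral forests of Poisson samples from multitype CSBPs, using a multitype version of the marking lemma, and James \cite{Jam25} used Poisson sampling of composed subordinators to study coagulation--fragmentation duality.

Forward in time, the same rates govern the reduced trees and skeletons of Duquesne and Le Gall \cite{DLG02} and of Bertoin, Fontbona and Mart\'inez \cite{BFM08}. Foucart and H\'enard \cite{FH25} derive skeleton decompositions from an intertwining by the Poisson kernel, which is close in spirit to the identity below.

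Our approach is to count descendants instead of locating ancestors. If $N$ is the counting process of the sample and $X$ is a subordinator of the flow, the blocks end at the values taken by $N\circ X$. This process is compound Poisson, so that
\[
  N\circ X\egaldistr S\circ N'
\]
for a random walk $S$ and an independent Poisson process $N'$. This identity is classical; see Orsingher and Toaldo \cite{OT15} for a study of $N\circ X$. What we add is that it carries the whole Markovian structure. It moves the Poisson process through the flow, turning each subordinator into an independent random walk, and composing walks amounts to coagulating partitions. The marking lemma, the cocycle property of the inverse flow and the separate treatment of killing are no longer needed. For the rates we differentiate the same generating function as in \cite[Lemma 4.15]{FMM19}, and read its coefficients directly.

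Section \ref{sec:gen} gathers the standard facts that we use. Section \ref{sec:coal} contains the theorem, its proof, and an application to the whole population. Two examples are given in Section \ref{sec:ex}. The results of \cite{FMM19} on the motion of a single lineage are neither used nor revisited.

\paragraph{Notation.}
We write $\N=\{1,2,\ldots\}$, $\Z_+=\N\cup\{0\}$, $[n]=\{1,\ldots,n\}$, and $\egaldistr$ for equality in law. Subordinators, Poisson processes and random walks start from $0$ and are extended by $f(\infty)=\infty$. In generating functions, $z^\infty=0$ for all $z\in[0,1]$. If $p$ is a measure on $\N\cup\{\infty\}$, then $\bar p(k)$ is the mass of $\{k,k+1,\ldots,\infty\}$.

\section{Generalities on subordinators and branching flows}
\label{sec:gen}

\subsection{Subordinators}

Subordinators are c\`adl\`ag and may be killed, that is, sent to $\infty$. The Laplace exponent $\phi$ of a subordinator $X$ is defined by $\E[e^{-qX(x)}]=e^{-x\phi(q)}$ for $q>0$. We use two textbook facts \cite[Chapters 1 and 8]{Ber99}.
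\begin{itemize}
\item[(A)] \emph{Bochner's subordination.} If $Y$ and $X$ are independent subordinators with exponents $\chi$ and $\phi$, then $Y\circ X$ is a subordinator with exponent $\phi\circ\chi$.
\item[(B)] \emph{Bounded exponents.} If $0<\phi(\infty)<\infty$, then $X$ is a compound Poisson process. That is, $X=S\circ N$, where $N$ is a Poisson process of rate $\phi(\infty)$ and $S$ is an independent random walk whose steps lie in $(0,\infty]$ and have Laplace transform $1-\phi(q)/\phi(\infty)$.
\end{itemize}
In (B), killing is a step equal to $\infty$. After such a step, $S$ and $N$ are continued with independent randomness, on an enlarged space if necessary.

\subsection{Flows of continuous-state branching processes}

Fix a branching mechanism
\begin{equation}\label{psi}
  \Psi(q)=\frac{\sigma^2}{2}q^2-\beta q+\int_0^\infty\big(e^{-qx}-1+qx\ind{x\le1}\big)\pi(\ddr x),
\end{equation}
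where $\sigma^2\ge0$, $\beta\in\R$, and $\pi$ is a measure on $(0,\infty)$ that integrates $1\wedge x^2$. For $q>0$, the equation
\begin{equation}\label{ode}
  \partial_tv_t(q)=-\Psi(v_t(q)),\qquad v_0(q)=q,
\end{equation}
has a unique solution, which stays in $(0,\infty)$, and $v_{t+s}=v_s\circ v_t$; see \cite[Chapter 12]{Kyp14}. Since $\Psi$ is $C^\infty$ on $(0,\infty)$, smooth dependence on initial conditions \cite[Chapter V]{Har02} shows that $(t,q)\mapsto v_t(q)$ is $C^\infty$ on $[0,\infty)\times(0,\infty)$.

The flow of the CSBP \cite[Proposition 1]{BLG00} is a family $(X_{s,t},s\le t)$, where $X_{s,t}$ is a subordinator with exponent $v_{t-s}$. Subordinators attached to non-overlapping time intervals are independent, and
\begin{equation}\label{cocycle}
  X_{r,t}=X_{s,t}\circ X_{r,s}\quad\text{a.s. for } r\le s\le t.
\end{equation}
The ancestor at time $-t$ of the individual $y$ living at time $0$ is
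\[
  \hat X_t(y)=\inf\{x\ge0:X_{-t,0}(x)>y\}.
\]

\section{Consecutive coalescents}
\label{sec:coal}

\subsection{Consecutive partitions and random walks}

Let $\mathcal C_\infty$ be the set of partitions $C=(C_1,C_2,\ldots)$ of $\N$ into intervals, listed from left to right. An infinite block, if there is one, is followed by empty blocks. We write $C_{|[n]}$ for the restriction to $[n]$. The restriction maps generate a compact metrizable topology on $\mathcal C_\infty$. Coagulation is the associative operation
\[
  \Coag(C,C')_j=\bigcup_{i\in C'_j}C_i.
\]
If $C_{|[n]}$ has $m$ blocks, then
\begin{equation}\label{restrict}
  \Coag(C,C')_{|[n]}=\Coag(C_{|[n]},C'_{|[m]}).
\end{equation}

For a function $f$ with values in $\Z_+\cup\{\infty\}$, let $\Pi(f)\in\mathcal C_\infty$ be the partition that \emph{separates $i$ from $i+1$ exactly when $i$ is a value of $f$}. Suppose that $S$ is a walk with steps in $\N\cup\{\infty\}$. Then the $j$th block of $\Pi(S)$ is $(S(j-1),S(j)]\cap\N$. If $S'$ is another such walk, the blocks of $\Pi(S)$ with indices in $(S'(j-1),S'(j)]$ have union $(S\circ S'(j-1),S\circ S'(j)]\cap\N$. Hence
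\begin{equation}\label{coagcomp}
  \Coag(\Pi(S),\Pi(S'))=\Pi(S\circ S').
\end{equation}
A random partition has \emph{i.i.d.\ block sizes with law $p$} if it is distributed as $\Pi(S)$ for a random walk $S$ with step law $p$.

\begin{definition}[\cite{FMM19}]
A \emph{consecutive coalescent} is a Markov process on $\mathcal C_\infty$ whose transition from time $s$ to time $t$ has the form $C\mapsto\Coag(C,C')$, where $C'$ has i.i.d.\ block sizes with a law depending only on $s$ and $t$.
\end{definition}

\subsection{Poisson sampling of the flow}

Fix $\lambda>0$. Let $N$ be a Poisson process of rate $\lambda$, independent of the flow, with arrival times $J_1<J_2<\cdots$. Define $C^\lambda(t)$ by putting $i$ and $j$ in the same block when $\hat X_t(J_i)=\hat X_t(J_j)$. For $0\le s\le t$ and $k\ge2$, set
\begin{align}
  g_{s,t}(z)&=1-\frac{v_{t-s}\big(v_s(\lambda)(1-z)\big)}{v_t(\lambda)},\label{g}\\
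  \mu^\lambda_t(k)&=\frac{\sigma^2}{2}v_t(\lambda)\ind{k=2}+v_t(\lambda)^{k-1}\int_0^\infty\frac{x^k}{k!}e^{-v_t(\lambda)x}\pi(\ddr x).\label{mu}
\end{align}
We regard $\mu^\lambda_t$ as a measure on $\{2,3,\ldots\}$.

\begin{theorem}[Foucart, Ma and Mallein]\label{main}
For every branching mechanism $\Psi$ and every $\lambda>0$, the following hold.
\begin{enumerate}
\item The process $(C^\lambda(t),t\ge0)$ is a consecutive coalescent. In its transition from $s$ to $t$, the block sizes of $C'$ have generating function $g_{s,t}$. The block sizes of $C^\lambda(t)$ are i.i.d., and with $v_t(0):=v_t(0+)$,
\[
  \E\big[z^{\#C^\lambda_1(t)}\big]=1-\frac{v_t(\lambda(1-z))}{v_t(\lambda)},\qquad z\in[0,1].
\]
\item Its semigroup is Feller: the transition operators $P_{s,t}$ preserve the continuous functions on $\mathcal C_\infty$, and for each such function $\varphi$ the map $(s,t)\mapsto P_{s,t}\varphi$ is continuous in the uniform norm.
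\item At time $t$, any $k\ge2$ given consecutive blocks coalesce at rate $\mu^\lambda_t(k)$. Precisely, given that $C^\lambda_{|[n]}(t)$ is a partition with $m$ blocks, the probability that $C^\lambda_{|[n]}(t+h)$ is obtained from it by merging the blocks $j,\ldots,j+k-1$, and no others, is
\[
  h\mu^\lambda_t(k)+O(h^2)\ \text{ if } j+k-1<m,\qquad
  h\bar\mu^\lambda_t(k)+O(h^2)\ \text{ if } j+k-1=m.
\]
Every other change has probability $O(h^2)$. For fixed $n$, the error terms are locally uniform in $t$.
\item The process has a c\`adl\`ag version, and it has no simultaneous coalescences: almost surely, at each jump time exactly one group of blocks merges.
\end{enumerate}
\end{theorem}

\begin{remark}
The tail $\bar\mu^\lambda_t(k)$ appears in (\textit{iii}), as it does in \cite[Lemma 4.17]{FMM19}, because all the mergers that start at block $j$ and reach or pass block $m$ look the same on $[n]$.
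\end{remark}

We first express the partition without inverting the flow.

\begin{lemma}\label{range}
For each $t\ge0$, almost surely $C^\lambda(t)=\Pi(N\circ X_{-t,0})$.
\end{lemma}

\begin{proof}
Write $X=X_{-t,0}$ and $\tau_i=\inf\{x:X(x)\ge J_i\}$. By right-continuity, $N\circ X$ equals $i$ exactly on $[\tau_i,\tau_{i+1})$. Thus $i$ is a value of $N\circ X$ if and only if $\tau_i<\tau_{i+1}$. Moreover $\tau_i=\hat X_t(J_i)$, unless $J_i$ is one of the countably many levels at which $X$ is constant on an interval. This has probability zero, since $J_i$ has a density and is independent of $X$.
\end{proof}

The next lemma is the identity announced in the introduction.

\begin{lemma}\label{swap}
Let $M$ be a Poisson process of rate $\theta>0$, and let $X$ be an independent subordinator with exponent $\phi\not\equiv0$. Then, as processes,
\[
  M\circ X\egaldistr S\circ M',
\]
where $M'$ is a Poisson process of rate $\phi(\theta)$, and $S$ is an independent random walk whose steps lie in $\N\cup\{\infty\}$ and have generating function $1-\phi(\theta(1-z))/\phi(\theta)$.
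\end{lemma}

\begin{proof}
By (A), $M\circ X$ is a subordinator with exponent $q\mapsto\phi(\theta(1-e^{-q}))$, which tends to $\phi(\theta)$ as $q\to\infty$. Apply (B) and put $z=e^{-q}$. The steps lie in $\N\cup\{\infty\}$ because $M\circ X$ takes its values in $\Z_+\cup\{\infty\}$.
\end{proof}

Taking $\theta=v_s(\lambda)$ and $\phi=v_{t-s}$ shows that $g_{s,t}$ is the generating function of a law $p_{s,t}$ on $\N\cup\{\infty\}$. Iterating the lemma gives the finite-dimensional laws.

\begin{lemma}\label{fdd}
Let $0=t_0\le t_1\le\cdots\le t_k$, and let $S_1,\ldots,S_k$ be independent random walks, $S_j$ having step law $p_{t_{j-1},t_j}$. Then
\[
  \big(C^\lambda(t_j)\big)_{1\le j\le k}\egaldistr\big(\Pi(S_1\circ\cdots\circ S_j)\big)_{1\le j\le k}.
\]
\end{lemma}

\begin{proof}
The subordinators $X_j=X_{-t_j,-t_{j-1}}$ are independent. By Lemma \ref{range} and \eqref{cocycle}, the vector on the left is
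\[
  \big(\Pi(N\circ X_1),\ \Pi(N\circ X_1\circ X_2),\ \ldots,\ \Pi(N\circ X_1\circ\cdots\circ X_k)\big).
\]
It depends on $(N,X_1)$ only through $N\circ X_1$. By Lemma \ref{swap}, its law is unchanged if we replace $N\circ X_1$ by $S_1\circ N_1$, where $N_1$ is a new independent Poisson process of rate $v_{t_1}(\lambda)$. Since $N_1$ visits every integer, $\Pi(S_1\circ N_1)=\Pi(S_1)$, and the vector becomes
\[
  \big(\Pi(S_1),\ \Pi(S_1\circ N_1\circ X_2),\ \ldots,\ \Pi(S_1\circ N_1\circ X_2\circ\cdots\circ X_k)\big).
\]
Now $(N_1,X_2)$ occurs only through $N_1\circ X_2$. We replace it by $S_2\circ N_2$, where $N_2$ has rate $v_{t_2-t_1}(v_{t_1}(\lambda))=v_{t_2}(\lambda)$, and drop $N_2$ from the second coordinate. After $k$ such steps we reach the vector on the right.
\end{proof}

It remains to expand the step law over a short time interval.

\begin{lemma}\label{taylor}
For each $k\in\N$, the map $(t,h)\mapsto p_{t,t+h}(k)$ is smooth on $[0,\infty)^2$. For each $k\ge2$, as $h\to0$ and locally uniformly in $t$,
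\[
  p_{t,t+h}(k)=h\mu^\lambda_t(k)+O(h^2),\qquad \bar p_{t,t+h}(k)=h\bar\mu^\lambda_t(k)+O(h^2).
\]
\end{lemma}

\begin{proof}
Put $\theta=v_t(\lambda)$. The function $g_{t,t+h}(z)=1-v_h(\theta(1-z))/v_h(\theta)$ is smooth in $(t,h,z)$ for $z<1$. So its Taylor coefficients $p_{t,t+h}(k)$ at $z=0$ are smooth in $(t,h)$, and derivatives in $h$ and $z$ commute. We have $g_{t,t}(z)=z$ and, by \eqref{ode},
\[
  \partial_hg_{t,t+h}(z)\big|_{h=0}=\frac{\Psi(\theta(1-z))-(1-z)\Psi(\theta)}{\theta}.
\]
Differentiating \eqref{psi} under the integral sign, we see that for $k\ge2$ the coefficient of $z^k$ on the right is
\[
  \frac{(-1)^k\theta^{k-1}}{k!}\Psi^{(k)}(\theta)=\mu^\lambda_t(k),
\]
and that the coefficient of $z$ is
\[
  \frac{\Psi(\theta)}{\theta}-\Psi'(\theta)=-\frac{\sigma^2}{2}\theta-\frac1\theta\int_0^\infty\big(1-e^{-\theta x}-\theta xe^{-\theta x}\big)\pi(\ddr x)=-\sum_{k\ge2}\mu^\lambda_t(k).
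\]
Taylor's formula in $h$ gives the first expansion, and also $p_{t,t+h}(1)=1-h\bar\mu^\lambda_t(2)+O(h^2)$. The second follows from $\bar p(k)=1-p(1)-\cdots-p(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(\textit{i}) By \eqref{coagcomp}, the last coordinate on the right in Lemma \ref{fdd} is the coagulation of the previous one by $\Pi(S_k)$, and $S_k$ is independent of all the earlier coordinates. This is the Markov property, with the stated transitions. The case $k=1$ gives the marginal law; the value $z=1$ follows by monotone convergence.

\smallskip
(\textit{ii}) Let $C'$ have i.i.d.\ block sizes with law $p=p_{t,t+h}$. For $k_1+\cdots+k_r=m$, the restriction $C'_{|[m]}$ has block sizes $(k_1,\ldots,k_r)$ with probability
\begin{equation}\label{product}
  p(k_1)\cdots p(k_{r-1})\,\bar p(k_r).
\end{equation}
By \eqref{restrict}, these products are the transition probabilities of the finite Markov chain $C^\lambda_{|[n]}$. They are continuous in $(t,h)$ by Lemma \ref{taylor}. So (\textit{ii}) holds for every $\varphi$ that depends only on a restriction $C_{|[n]}$. Such functions are dense among the continuous ones, and the $P_{s,t}$ are contractions, so (\textit{ii}) holds in general.

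\smallskip
(\textit{iii}) Apply Lemma \ref{taylor} to \eqref{product}. A factor with $k_i=1$ is $1+O(h)$. A factor with $k_i=k\ge2$ is $h\mu^\lambda_t(k)+O(h^2)$ if $i<r$, and $h\bar\mu^\lambda_t(k)+O(h^2)$ if $i=r$. One such factor gives the stated rates, and two or more give $O(h^2)$.

\smallskip
(\textit{iv}) By (\textit{i}), almost surely $C^\lambda$ gets coarser along rational times. Its right limits along the rationals therefore define a c\`adl\`ag process, which is a version of $C^\lambda$ by (\textit{iii}). The restriction of this version to $[n]$ jumps at most $n-1$ times.

Fix $n$ and $T$, and cut $(0,T]$ into $L$ equal intervals. Let $A_L$ be the event that, for one of these intervals, the restrictions to $[n]$ at its two ends differ by the merging of two or more separate groups. By (\textit{iii}), $A_L$ has probability at most $L\cdot O(L^{-2})$, which tends to $0$. If two groups of blocks of $C^\lambda_{|[n]}$ merge at the same time in $(0,T]$, then $A_L$ occurs for all large $L$, because the jumps are isolated. By Fatou's lemma, this has probability zero. Finally, any two simultaneous mergers in $C^\lambda$ are visible on $[n]$ for $n$ large enough.
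\end{proof}

\subsection{The whole population under Grey's condition}

In this subsection we assume that $\Psi$ is eventually positive and that $\int^\infty\ddr q/\Psi(q)<\infty$. For $t>0$, the limit $v_t(\infty)$ is then finite and satisfies $\int_{v_t(\infty)}^\infty\ddr q/\Psi(q)=t$, see Grey \cite{Gre74}. Hence (B) applies to $X_{-t,0}$.

Let $\mathscr C(t)$ be the partition of $(0,\infty)$ into the families $(X_{-t,0}(x-),X_{-t,0}(x)]$. Its cut points are the finite positive values of $X_{-t,0}$. By \eqref{cocycle}, this locally finite set decreases with $t$, and we work with its right-continuous version. The operation $\Coag(\mathscr C,C)$ is defined as before. The following statement corresponds to \cite[Theorems 4.21 and 4.24]{FMM19}.

\begin{corollary}
For each $s>0$ there is, possibly on an enlarged space, a consecutive coalescent $(C(s,t),t\ge s)$ independent of $\mathscr C(s)$ such that
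\[
  \mathscr C(t)=\Coag(\mathscr C(s),C(s,t))\quad\text{a.s.}
\]
Its transitions and rates are given by \eqref{g} and \eqref{mu} with $\lambda=\infty$. The process $(\mathscr C(t),t>0)$ is Markov, and converges almost surely as $t\to\infty$. If $\Psi'(0+)\le0$, the limit has a single block. If $\Psi'(0+)>0$, its blocks have i.i.d.\ finite lengths with Laplace transform
\[
  u\mapsto1-\exp\Big(-\Psi'(0+)\int_u^\infty\frac{\ddr q}{\Psi(q)}\Big).
\]
\end{corollary}

\begin{proof}
By (B), write $X_{-s,0}=W\circ M$, where the walk $W$ and the Poisson process $M$, of rate $v_s(\infty)$, are independent of each other and of the flow before time $-s$. Put $C(s,t)=\Pi(M\circ X_{-t,-s})$. Since $X_{-t,0}=W\circ(M\circ X_{-t,-s})$, the coagulation identity holds. By Lemma \ref{range}, $(C(s,s+r),r\ge0)$ is a copy of $C^{v_s(\infty)}$ independent of $W$. Theorem \ref{main} gives its transitions and rates, since $v_r(v_s(\infty))=v_{s+r}(\infty)$. As $s$ is arbitrary and $\Coag$ is associative, $\mathscr C$ is Markov.

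The decreasing sets of cut points stabilize on every bounded interval, so $\mathscr C(t)$ converges. By (B), its lengths are i.i.d.\ with Laplace transform $1-v_t(u)/v_t(\infty)$. If $\Psi'(0+)<0$, then by \eqref{ode} both $v_t(u)$ and $v_t(\infty)$ tend to the positive root of $\Psi$, and their ratio tends to $1$. Otherwise $\Psi>0$ on $(0,\infty)$ and $v_t(\infty)\to0$. We then have $u=v_r(\infty)$ with $r=\int_u^\infty\ddr q/\Psi(q)$, and by \eqref{ode}
\[
  \frac{v_t(u)}{v_t(\infty)}=\frac{v_{t+r}(\infty)}{v_t(\infty)}=\exp\Big(-\int_t^{t+r}\frac{\Psi(v_w(\infty))}{v_w(\infty)}\,\ddr w\Big)\underset{t\to\infty}{\longrightarrow}e^{-r\Psi'(0+)}.
\]
So the first length tends to $\infty$ when $\Psi'(0+)\le0$. When $\Psi'(0+)>0$, the limiting law has no mass at $\infty$, because $r\to\infty$ as $u\to0$, and the independence of the lengths passes to the limit.
\end{proof}

\section{Examples}
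\label{sec:ex}

The walks of Lemma \ref{fdd} are explicit in two cases studied in \cite{FMM19}.

For the critical Feller diffusion, $\Psi(q)=\sigma^2q^2/2$ and $v_h(q)=q/(1+\sigma^2hq/2)$. With $a=\sigma^2hv_t(\lambda)/2$, we get $g_{t,t+h}(z)=z/(1+a-az)$. The steps are geometric, and neighbouring blocks merge in pairs at rate $\sigma^2v_t(\lambda)/2$.

For Neveu's CSBP, $\Psi(q)=q\log q$ and $v_h(q)=q^{e^{-h}}$, so that $g_{t,t+h}(z)=1-(1-z)^{e^{-h}}$. The coalescent is homogeneous, its law does not depend on $\lambda$, and its rates are $1/(k(k-1))$.

\begin{thebibliography}{FMM19}

\bibitem[Ber99]{Ber99}
J.~Bertoin, \emph{Subordinators: examples and applications}, Lectures on probability theory and statistics (Saint-Flour, 1997), Lecture Notes in Math., vol. 1717, Springer, 1999, pp.~1--91.

\bibitem[BFM08]{BFM08}
J.~Bertoin, J.~Fontbona, and S.~Mart\'inez, \emph{On prolific individuals in a supercritical continuous-state branching process}, J. Appl. Probab. \textbf{45} (2008), 714--726.

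\bibitem[BLG00]{BLG00}
J.~Bertoin and J.-F. Le~Gall, \emph{The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes}, Probab. Theory Related Fields \textbf{117} (2000), 249--266.

\bibitem[BP00]{BP00}
J.~Bertoin and J.~Pitman, \emph{Two coalescents derived from the ranges of stable subordinators}, Electron. J. Probab. \textbf{5} (2000), no.~7.

\bibitem[DLG02]{DLG02}
T.~Duquesne and J.-F. Le~Gall, \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque \textbf{281} (2002).

\bibitem[FH25]{FH25}
C.~Foucart and O.~H\'enard, \emph{Decompositions of CSBPs via Poissonian intertwining}, arXiv:2503.12103, 2025.

\bibitem[FMM19]{FMM19}
C.~Foucart, C.~Ma, and B.~Mallein, \emph{Coalescences in continuous-state branching processes}, Electron. J. Probab. \textbf{24} (2019), no.~103, 1--52; arXiv:1812.00859.

\bibitem[Gre74]{Gre74}
D.~R. Grey, \emph{Asymptotic behaviour of continuous time, continuous state-space branching processes}, J. Appl. Probab. \textbf{11} (1974), 669--677.

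\bibitem[Har02]{Har02}
P.~Hartman, \emph{Ordinary differential equations}, second ed., SIAM, 2002.

\bibitem[Jam25]{Jam25}
L.~F. James, \emph{Coagulation-fragmentation duality of infinitely exchangeable partitions from coupled mixed Poisson species sampling models}, arXiv:2508.18668, 2025.

\bibitem[JL23]{JL23}
S.~G.~G. Johnston and A.~Lambert, \emph{The coalescent structure of uniform and Poisson samples from multitype branching processes}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:1912.00198.

\bibitem[Kyp14]{Kyp14}
A.~E. Kyprianou, \emph{Fluctuations of L\'evy processes with applications}, second ed., Springer, 2014.

\bibitem[OT15]{OT15}
E.~Orsingher and B.~Toaldo, \emph{Counting processes with Bern\v{s}tein intertimes and random jumps}, J. Appl. Probab. \textbf{52} (2015); arXiv:1312.1498.

\bibitem[Pit97]{Pit97}
J.~Pitman, \emph{Partition structures derived from Brownian motion and stable subordinators}, Bernoulli \textbf{3} (1997), 79--96.

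\end{thebibliography}
\end{document}
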